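# The sharp gap of the generalized factorization bound, and a stronger convex relaxation

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

Let $C=FF^\top$ have order $n$ and rank $k\ge t$, where $F\in\mathbb R^{n\times k}$ has rows $f_j^\top$. Let $1\le t\le s<n$ and $m=s/t$. For $M\succeq0$ and $S\subseteq[n]$, put
$$L(M)=\sum_{\ell\le t}\log\lambda_\ell(M),\qquad M_S=\sum_{j\in S}f_jf_j^\top,\qquad L(S)=L(M_S).$$
The matrices $M_S$ and $C[S,S]$ have the same nonzero eigenvalues, and $L(S)$ is nondecreasing in $S$.

Let $\mathcal X=\{x\in[0,1]^n:\mathbf e^\top x=s,\ Ax\le b\}$. The optimum of the generalized maximum-entropy sampling problem (GMESP) and its generalized factorization bound are
$$z=\max\{L(S):\mathbf 1_S\in\mathcal X\},\qquad z_\Gamma=\max_{x\in\mathcal X}\Gamma_t(F^\top \operatorname{Diag}(x)F),$$
with $\Gamma_t$ as in (3) below. The side constraints $Ax\le b$ are absent unless mentioned.

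### Previous results

Work other than the source paper is cited from memory.

* **The source paper** (Ponte, Fampa and Lee) introduces $z_\Gamma$ and compares it with the spectral bound $L(C)\ge z$:
$$z_\Gamma\le L(C)+t\log(s/t).\tag{1}$$
It asks for better bounds when $s-t$ is large, for a bound dominating the spectral bound, and for a constrained version of (1).
* **Lee and Lind (2020)** give the constrained spectral bound. For $\pi\ge0$, $w=A^\top\pi$ and $D_w=\operatorname{Diag}(e^{-w_j/2})$, it is
$$v(\pi)=L(D_wCD_w)+\pi^\top b-\min_{|K|=s-t}\sum_{j\in K}w_j .$$
* **Ponte, Anstreicher, Fampa and Lee** (*Extended-variable relaxations for the constrained generalized maximum-entropy sampling problem*, 2026) use a matrix variable $0\preceq X\preceq \operatorname{Diag}(x)$ of trace $t$ to obtain scaled bounds such as "glinx". As I recall it, that work already obtains spectral dominance, so I do not claim that property by itself as new. I recall no guarantee there relative to $z$.
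* **Nikolov's rounding theorem** (STOC 2015) implies $z_\Gamma\le z+t\log(s/t)+t$. Li and Xie refine the case $s=t$.
* **Chan, Papailiopoulos and Rubinstein** (COLT 2016) treat $t=1$, which is sparse PCA. They give an $n^{1/3}$-approximation of $e^z$, and rule out constant factors under the Small-Set Expansion Hypothesis (SSEH).

### New results

The first theorem replaces the spectral bound in (1) by the true optimum.

**Theorem 1.**

(a) If $s\ge40t$, then
$$z_\Gamma\le z+t\log(s/t).$$
Equality holds for $C=I$.

(b) For all $s\ge t$, a deterministic polynomial-time algorithm finds an $s$-set $S$ with
$$z_\Gamma\le L(S)+t\log(s/t)+te^{-(m-1)/2}.$$

Some hypothesis is needed in (a). For $s=t=2$ and three planar unit vectors at angles of $120^\circ$, we have $z_\Gamma=0>z$.

At a fixed ratio $s/t$, no efficient method can improve the gap in (a).

**Theorem 2.** Assume SSEH. For every integer $m\ge2$ and every sufficiently small $\varepsilon>0$, it is NP-hard to distinguish $z\ge t(\log m-\varepsilon)$ from $z\le\varepsilon t$ on instances with $s=mt$.

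Thus, assuming SSEH and P $\ne$ NP, for every integer $m\ge40$ the optimal worst-case gap per eigenvalue of a polynomial-time upper bound is **exactly $\log m$**.

When $t\ll\sqrt s$, one can do much better. Define
$$\mathcal K(x)=\Big\{X:\ 0\preceq X\preceq \operatorname{Diag}(x),\ \operatorname{tr}X=t,\ \sum_{i,j}|X_{ij}|\le s\sqrt t\Big\},$$
$$H_w(x)=\max_{X\in\mathcal K(x)}\Big\{\Gamma_t(F^\top D_wXD_wF)+\sum_jw_jX_{jj}\Big\},$$
$$\hat z(\pi)=\max_{x\in\mathcal X}\min\{H_0(x),H_{A^\top\pi}(x)\}.$$
Without side constraints, this is $\hat z=\max_{x\in\mathcal X}H_0(x)$.

**Theorem 3.**

(a) With arbitrary side constraints and any $\pi\ge0$, the program defining $\hat z(\pi)$ is convex. Its objective equals $L(S)$ at every feasible binary point $\mathbf 1_S$, and
$$z\le\hat z(\pi)\le\min\{z_\Gamma,\ v(\pi)\}.$$

(b) Without side constraints, a deterministic polynomial-time algorithm finds an $s$-set $S$ with $\hat z\le L(S)+t\log\rho$, where
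$$\rho=\min\Big\{m\exp\big(e^{-(m-1)/2}\big),\ 4\sqrt s,\ \frac{en}{s}\Big\}\le4n^{1/3}.$$

(c) For every $t$ and every integer $m\ge16$, there is a positive definite instance with $s=mt$ and $n=m^2t$ on which the spectral bound, $z_\Gamma$, and every lifted bound in the class of §5.3 exceed $z$ by at least
$$t\log\frac{m}{65\log(em)}.$$
That class contains glinx, in the form I recall, with arbitrary diagonal scaling.

So for $t=n^{o(1)}$, even the minimum of these earlier bounds can have gap $(\frac12-o(1))\,t\log n$. The new bound always has gap at most $\frac13t\log n+t\log4$.

Running times count arithmetic operations and symmetric eigendecompositions.

**Borrowed ideas.** The lifted variable is that of the 2026 paper. The entrywise $\ell_1$ constraint follows d'Aspremont, El Ghaoui, Jordan and Lanckriet. Diagonal scaling follows Lee–Lind and Chen–Fampa–Lee, and row truncation follows Chan–Papailiopoulos–Rubinstein. Building dual certificates from local optima follows Madan–Singh–Tantipongpipat–Xie and Li–Xie.

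## 2. Tools

Write $a_+=\max(a,0)$ and $\log^+a=(\log a)_+$. Let $M\vee\mu$ be the matrix obtained from $M$ by replacing each eigenvalue $\lambda$ with $\max(\lambda,\mu)$. Eigenvalue lists are padded with zeros when necessary.

By eigenvalue interlacing,
$$L(M)=\max_{V^\top V=I_t}\log\det(V^\top MV).\tag{2}$$

Nikolov's dual formula, reproved in §3 of the source, states that for $M\succeq0$,
$$\Gamma_t(M)=\inf_{B\succ0}\{L(B)+\operatorname{tr}(B^{-1}M)-t\}.\tag{3}$$
Hence $\Gamma_t$ is concave, upper semicontinuous and monotone, and $\Gamma_t(cM)=\Gamma_t(M)+t\log c$. Optimizing the scale of $B$ gives
$$\Gamma_t(M)\le L(B)+t\log\frac{\operatorname{tr}(B^{-1}M)}t.\tag{4}$$
The source's explicit formula gives $\Gamma_t(M)=L(M)$ if $\operatorname{rank}M\le t$. It gives $\Gamma_t(M)=t\log(\operatorname{tr}M/t)$ if $\lambda_1(M)\le\operatorname{tr}M/t$.

**Nikolov's theorem.** Let
$$z_N=\max\Big\{\Gamma_t\Big(\sum_jy_jf_jf_j^\top\Big):y\ge0,\ \mathbf e^\top y=t\Big\}.$$
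A $t$-set $T$ with $L(T)\ge z_N-t$ can be found in deterministic polynomial time.

Finally, if $V^\top V=I_t$ and $D$ is a positive diagonal matrix, then
$$\log\det(V^\top DV)\ge\sum_j(VV^\top)_{jj}\log D_{jj}.\tag{5}$$
To see this, rotate the columns of $V$ so that $V^\top DV$ is diagonal, and apply Jensen's inequality to each column.

## 3. Proof of Theorem 1(a)

We use a potential that is exactly linear on small eigenvalues. Let $\Phi(M)=\operatorname{tr}h(M)$, where
$$h(\lambda)=\begin{cases}\lambda,&\lambda\le4,\\4+4\log(\lambda/4),&\lambda>4.\end{cases}$$
For $M,Z\succeq0$ of order $k$ with $M+Z\succ0$,
$$\Phi(M)\ge4\log\det\frac{M+Z}4+4k-\operatorname{tr}Z,\tag{6}$$
with equality at $Z_0=(M\vee4)-M$.

The equality is checked eigenvalue by eigenvalue. For the inequality, the right side is concave in $Z$. Its gradient at $Z_0$ is $4(M\vee4)^{-1}-I$, which is negative semidefinite and orthogonal to $Z_0$. So $Z_0$ is a maximizer over $Z\succeq0$.

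**Lemma 4.** Let $M\succeq0$. Define $g(\lambda)=1$ for $\lambda\le4$ and $g(\lambda)=5/\lambda$ for $\lambda>4$.

(i) If $\Phi(M+ff^\top)-\Phi(M)\le1$, then $f^\top\big((M/2)\vee1\big)^{-1}f\le1$.

(ii) If $ff^\top\preceq M$ and $\Phi(M)-\Phi(M-ff^\top)\ge1$, then $f^\top g(M)f\ge1$.

*Proof.* Put $Q=M\vee4$ and $Z_0=Q-M$. Write $f=u+v$, where $v$ is the component of $f$ in the eigenspaces of $M$ with $\lambda<3$ in case (i), and with $\lambda\le4$ in case (ii). Let $p=u^\top Q^{-1}u$ and $q=\|v\|^2$.

The vectors $Q^{-1/2}u$ and $Q^{-1/2}v$ are orthogonal, with squared norms $p$ and $q/4$. A $2\times2$ calculation gives
$$\frac{\det\big(Q\pm(ff^\top-vv^\top)\big)}{\det Q}=1\pm p-\frac{pq}4,\tag{7}$$
and shows that the matrix in the numerator is positive definite whenever this number is positive.

(i) Since $2/\lambda\le3/\max(\lambda,4)$ for $\lambda\ge3$, it suffices to prove $q+3p\le1$. Suppose not, and shrink $f$ until $q+3p=1$. As $h$ is strictly increasing, the increment of $\Phi$ is now strictly less than $1$.

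Put $r=1-q=3p\in[0,1]$. Then
$$1+p-\frac{pq}4=1+\frac r4+\frac{r^2}{12}\ge e^{r/4}.$$
Also $Z_0-vv^\top\succeq0$, because $q\le1$ and $Z_0\succeq I$ on the eigenspaces with $\lambda<3$. Apply (6) to $M+ff^\top$ with $Z=Z_0-vv^\top$. By (7), the increment is at least $r+q=1$, a contradiction.

(ii) Suppose $f^\top g(M)f=q+5p<1$. With $r=1-q\in(0,1]$ we have $p<r/5$, so
$$1-p-\frac{pq}4>1-\frac r4+\frac{r^2}{20}\ge e^{-r/4}.$$
Apply (6) to $M-ff^\top$ with $Z=Z_0+vv^\top$. The decrement is less than $r+q=1$, a contradiction. ∎

**Choosing the set.** Let $s\ge40t$. Call $S$ *$\gamma$-optimal* if it maximizes $\Phi(\gamma M_S)-|S|$ subject to $|S|\le13t$.

Let $I_0$ be the set of $\gamma>0$ that admit a $\gamma$-optimal set of size less than $13t$. Let $I_1$ be the set of those that admit one of size exactly $13t$. Both are closed in $(0,\infty)$, they cover $(0,\infty)$, and $I_0$ contains all small $\gamma$.

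* If $I_1\neq\emptyset$, connectedness gives $\gamma\in I_0\cap I_1$. Choose $\gamma$-optimal sets $S_0,S_1$ with $|S_0|<13t=|S_1|$.
* If $I_1=\emptyset$, let $S_1$ index $t$ independent rows of $F$. Choose $\gamma$ with $\lambda_t(\gamma M_{S_1})\ge1$, and let $S_0$ be $\gamma$-optimal. Again $|S_0|<13t$.

Scaling $C$ does not change $z_\Gamma-z$, so assume $\gamma=1$. Let $S=S_0\cup S_1$. Since $|S|\le26t\le s$, we have $L(S)\le z$. Write $\lambda_\ell=\lambda_\ell(M_S)$, and set
$$\Lambda=\sum_{\ell\le t}\log^+\frac{\lambda_\ell}2,\qquad
\sigma=\sum_{\ell\le t}(\min(\lambda_\ell,2)-1)_+,\qquad
\Delta=\sum_{\ell\le t}\log^+\frac1{\lambda_\ell}.$$
Since $\log a\ge(a-1)\log2$ on $[1,2]$,
$$L(S)\ge\Lambda+\sigma\log2-\Delta.\tag{8}$$

**The set $S_0$ gives a dual certificate.** Let $B=(M_{S_0}/2)\vee1$ and $\tau_j=f_j^\top B^{-1}f_j$. Then $L(B)\le\Lambda$. Adding an element to $S_0$ is allowed and does not improve its value, so Lemma 4(i) gives $\tau_j\le1$ for $j\notin S_0$.

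The numbers $\tau_j$ for $j\in S_0$ form the diagonal of $F_{S_0}B^{-1}F_{S_0}^\top$, where $F_{S_0}$ is the submatrix of rows in $S_0$. The eigenvalues of this matrix are $\min(\lambda_\ell(M_{S_0}),2)$. Eigenvalues majorize the diagonal, so
$$\sum_{j\in S_0}(\tau_j-1)_+\le\sum_{\ell\le13t}(\min(\lambda_\ell,2)-1)_+\le13\sigma.$$
Thus $\sum_jx_j\tau_j\le s+13\sigma$ for all $x\in\mathcal X$. By (4) and $13t/s<1/3$,
$$z_\Gamma\le\Lambda+t\log\frac{s+13\sigma}t\le\Lambda+t\log\frac st+\frac\sigma3.\tag{9}$$

**The set $S_1$ gives $\Delta\le\sigma/3$.** This is trivial if $\lambda_t\ge1$. Otherwise we are in the first case above, so $S_1$ is optimal and has size $13t$.

The function $\chi(\lambda)=\lambda g(\lambda)$ is nondecreasing and satisfies $\chi(\lambda)\le1+4(\min(\lambda,2)-1)_+$. Summing Lemma 4(ii) over the elements of $S_1$ gives
$$13t\le\operatorname{tr}\chi(M_{S_1})\le\sum_{\ell\le13t}\chi(\lambda_\ell)\le t+4\sigma+12t\lambda_t.$$
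Hence $t(1-\lambda_t)\le\sigma/3$. In particular, $\lambda_t\ge2/3$ and $t-\sigma\le t\lambda_t$.

Each term of $\sigma$ is at most $1$, so at most $t-\sigma$ of the first $t$ eigenvalues are below $1$. Therefore
$$\Delta\le(t-\sigma)\frac{1-\lambda_t}{\lambda_t}\le t(1-\lambda_t)\le\frac\sigma3.$$

Since $\log2>2/3$, (8) and (9) give $z_\Gamma\le L(S)+t\log(s/t)$.

For $C=I$, we have $z=0$ and $\Gamma_t(\operatorname{Diag}x)=t\log(s/t)$ for every $x\in\mathcal X$, so equality holds. ∎

## 4. Exchange lemmas and proof of Theorem 1(b)

The first lemma is the standard reverse-greedy estimate (compare Avron and Boutsidis).

**Lemma 5.** If $|S|>t$ and $L(S)$ is finite, then some $i\in S$ satisfies $L(S\setminus\{i\})\ge L(S)+\log(1-t/|S|)$.

*Proof.* Let $V$ attain (2) for $M_S$, and put $Q=V^\top M_SV$. Deleting $i$ multiplies $\det Q$ by $1-f_i^\top VQ^{-1}V^\top f_i$. The subtracted quantities sum to $t$ over $i\in S$. Choose the smallest and apply (2). ∎

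**Lemma 6.** Let $L(S)$ be finite and put $B_S=M_S\vee\lambda_t(M_S)$, so that $L(B_S)=L(S)$ and $M_S\preceq B_S$. For any $J$, let $\kappa=e^{L(S\cup J)-L(S)}$. Then
$$M_{J\setminus S}\preceq(2\kappa-1)B_S.$$

*Proof.* Let $v_1,\dots,v_t$ be top orthonormal eigenvectors of $M_S$. Let $E$ be their span and $\Pi$ the projector onto $E$. Put $Z=B_S^{-1/2}M_{J\setminus S}B_S^{-1/2}$. Then
$$B_S^{-1/2}M_{S\cup J}B_S^{-1/2}\succeq\Pi+Z.$$
Using $E$ in (2) gives $\kappa\ge\det(I+Z_{EE})\ge1+\|Z_{EE}\|$.

Every unit vector $v\perp E$ is an eigenvector of $B_S$ with eigenvalue $\lambda_t(M_S)$. Use $v_1,\dots,v_{t-1},v$ in (2), and let $Z'$ be the corresponding compression of $Z$. Expanding in principal minors of $Z'$ gives
$$\kappa\ge\det\big(\operatorname{Diag}(1,\dots,1,0)+Z'\big)\ge v^\top Zv.$$
Since $Z\succeq0$, we conclude that $\|Z\|\le\|Z_{EE}\|+\|Z_{E^\perp E^\perp}\|\le2\kappa-1$. ∎

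**Proof of Theorem 1(b).** Start with Nikolov's $t$-set. Repeatedly add the element that increases $L$ most, until the size is $s$.

Suppose a step from $S$ gains $\log\kappa\ge0$. Then every $j$ satisfies
$$f_j^\top B_S^{-1}f_j\le2\kappa-1\le\kappa^2.$$
For $j\notin S$ this is Lemma 6. For $j\in S$ it follows from $M_S\preceq B_S$.

By (4), $z_N\le L(S)+2t\log\kappa$. So the new value of $z_N-L(S)$ is at most $1-1/(2t)$ times the old one. After $s-t$ steps it is at most $te^{-(m-1)/2}$. Finally, substituting $y=(t/s)x$ shows that $z_\Gamma\le z_N+t\log(s/t)$. ∎

## 5. Proof of Theorem 3

### 5.1 Validity, exactness and dominance

Each $H_w$ is concave, being the partial maximum of a concave function over a convex set of pairs $(x,X)$. So the program is convex.

**Validity.** Let $|S|=s$ with $L(S)$ finite. Let $Y\in\mathbb R^{n\times t}$ consist of top orthonormal eigenvectors of $C[S,S]$, padded with zeros. Let $V$ be an orthonormal basis of the range of $D_w^{-1}Y$, and put $X=VV^\top$.

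This projector is supported on $S\times S$, so $\sum|X_{ij}|\le s\|X\|_F=s\sqrt t$. Hence $X\in\mathcal K(\mathbf 1_S)$. Write $D_wV=YR$, so that $R^\top R=V^\top D_w^2V$. Then
$$\Gamma_t(F^\top D_wXD_wF)=\log\det(V^\top D_wCD_wV)=L(S)+\log\det(V^\top D_w^2V).$$
By (5), the last term is at least $-\sum_jw_jX_{jj}$. Thus $H_w(\mathbf 1_S)\ge L(S)$ for every $w$. This is trivially true also when $L(S)=-\infty$.

**Exactness.** Every $X\in\mathcal K(\mathbf 1_S)$ is supported on $S\times S$. For $B=M_S+\epsilon I$ we have $F_SB^{-1}F_S^\top\preceq I$, so (3) gives $H_0(\mathbf 1_S)\le L(M_S+\epsilon I)$. Let $\epsilon\downarrow0$.

**Dominance.** Monotonicity of $\Gamma_t$ and $X\preceq\operatorname{Diag}(x)$ give $H_0(x)\le z_\Gamma$ on $\mathcal X$.

Next let $w=A^\top\pi$ and $B=F^\top D_w^2F$. Since $D_wFB^{-1}F^\top D_w$ is a projector and $\operatorname{tr}X=t$, (3) gives
$$\Gamma_t(F^\top D_wXD_wF)\le L(B)=L(D_wCD_w).$$
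The vector $x-\operatorname{diag}X$ lies in $[0,1]^n$ and has sum $s-t$. Consequently
$$\sum_jw_jX_{jj}=\pi^\top Ax-w^\top(x-\operatorname{diag}X)\le\pi^\top b-\min_{|K|=s-t}\sum_{j\in K}w_j.$$
Adding these inequalities gives $H_w(x)\le v(\pi)$. This proves (a). ∎

*Remark.* Inequality (1) itself fails under side constraints if $L(C)$ is replaced by $v(\pi)$. Take $s=t=1$, $C=\operatorname{Diag}(c,1)$ with $c$ large, and the constraint $x_1\le\frac12$. Then $z_\Gamma=\log\frac{c+1}2$, whereas $v(\log c)=\frac12\log c$.

### 5.2 The approximation guarantee

We construct a set for each term of $\rho$ and return the best one.

**First term.** This follows from Theorem 1(b) and $\hat z\le z_\Gamma$.

**Third term.** Start from $[n]$ and delete elements by Lemma 5 until $s$ remain. Since $\hat z\le L(C)$,
$$\hat z-L(S)\le\sum_{a=s+1}^n\log\frac a{a-t}=\log\frac{\binom nt}{\binom st}\le t\log\frac{en}s.$$

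**Second term.** If $m\le9$, then $\sqrt m\exp(e^{-(m-1)/2})<4$. To check this, bound each factor by its maximum on each of $[1,2]$, $[2,4]$ and $[4,9]$. The first term of $\rho$ is then at most $4\sqrt m\le4\sqrt s$, and we are done.

Now let $m>9$ and $r=\lceil m\rceil\le s$. Start from the set of Theorem 1(b) and repeat the following steps.

1. Compute $G=FB_S^{-1}F^\top$. For each $i$, let $J_i$ index $r$ entries of largest absolute value in row $i$.
2. For each of the $2n$ sets $J=\{i\}$ and $J=J_i$, form $S\cup J$ and delete back to size $s$ by Lemma 5.
3. If some resulting set increases $L$ by at least $\log1.01$, move to it. Otherwise stop.

The initial gap to $z$ is at most $t\log(em)$, so there are $O(t\log(em))$ moves.

At termination, Lemma 5 shows that every tested $J$ satisfies
$$e^{L(S\cup J)-L(S)}\le1.01\Big(1+\frac1{m-1}\Big)^{|J|}.$$
This is at most $1.01\cdot\frac98$ for singletons, and at most $1.01e^{5/4}<3.53$ for $J_i$. Lemma 6 and $M_S\preceq B_S$ now give $G_{ii}\le1.2725$ and $M_{J_i}\preceq7.06B_S$. Therefore
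$$\sum_{j\in J_i}G_{ij}^2=f_i^\top B_S^{-1}M_{J_i}B_S^{-1}f_i\le7.06\,G_{ii}<9.$$

Put $\theta=3/\sqrt r$. By the choice of $J_i$, we have $|G_{ij}|\le\theta$ for $j\notin J_i$.Write $G=G'+G''$, where $G'$ clips each entry of $G$ to $[-\theta,\theta]$. Since $(|a|-\theta)_+\le a^2/(4\theta)$, every absolute row sum of the symmetric matrix $G''$ is at most $9/(4\theta)$. Thus $\|G''\|\le\frac34\sqrt r$. For every feasible $X$,
$$\operatorname{tr}(GX)\le\theta s\sqrt t+\tfrac34t\sqrt r\le3t\sqrt s+\tfrac34t\sqrt s.$$
Applying (4) with $B=B_S$ gives $\hat z\le L(S)+t\log(4\sqrt s)$.

Finally, $\rho^3\le(4\sqrt s)^2(en/s)=16en<64n$. This proves (b). ∎

### 5.3 Separation from earlier bounds

Consider any bound that maximizes a concave function $\psi(X)$ subject to
$$x\in\mathcal X,\qquad0\preceq X\preceq\operatorname{Diag}(x),\qquad\operatorname{tr}X=t,\qquad\|X_{i\cdot}\|_2\le x_i.$$
We require only that $\psi(VV^\top)\ge\log\det(V^\top CV)$ whenever $V$ consists of $t$ orthonormal eigenvectors of $C$.

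This class contains the glinx objective with any positive diagonal scaling $D$,
$$\psi(X)=\tfrac12\log\det(DCXCD+I-X)-\sum_jX_{jj}\log D_{jj}.$$
Indeed, at such a projector the matrix inside the determinant is $RR^\top$, where $R=[DCV,\ V_\perp]$ and $V_\perp$ completes $V$ to an orthonormal basis. Also $|\det R|=\det(V^\top DV)\det(V^\top CV)$, so (5) gives the required inequality.

Let $m\ge16$, $s=mt$ and $n=ms$. We use the Davidson–Szarek bounds. For an $a\times b$ standard Gaussian matrix with $a\ge b$, each of the events
$$\sigma_{\max}>\sqrt a+\sqrt b+u,\qquad\sigma_{\min}<\sqrt a-\sqrt b-u$$
has probability at most $e^{-u^2/2}$.

Let $Z$ be an $n\times s$ standard Gaussian matrix. Since $\binom ns\le(em)^s$, with probability at least $1-e^{-s/2}-(em)^{-s}>0$ we have
$$\sigma_{\min}(Z)\ge\sqrt n/2,\qquad\|Z_S\|\le4\sqrt{s\log(em)}\quad\text{for all }|S|=s.$$
Fix such a $Z$. Let $\Pi$ be the projector onto its range, and set $C=I+m\Pi$. Then $\|C[S,S]\|\le65\log(em)$ for every $s$-set, so $z\le t\log(65\log(em))$.

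The pair $x=\mathbf e/m$, $X=\Pi/m$ satisfies the displayed constraints. Moreover, $X$ is the average of $m$ rank-$t$ projectors onto subspaces of the top eigenspace of $C$. Concavity gives $\psi(X)\ge t\log(m+1)$.

The same argument gives $z_\Gamma\ge\Gamma_t(F^\top XF)\ge t\log(m+1)$, and $L(C)=t\log(m+1)$. This proves (c). ∎

## 6. Proof of Theorem 2

**SSEH** (Raghavendra and Steurer, STOC 2010). For every $\eta>0$ there is $\delta\in(0,\frac12]$ for which the following problem is NP-hard. Given a $d$-regular multigraph with vertex set $V$ and random-walk matrix $P$, and given $w=\delta|V|$, distinguish between these cases:

* **Yes:** some $w$-set $W$ has $\mathbf 1_W^\top P\mathbf 1_W\ge(1-\eta)w$.
* **No:** every $w$-set $W$ has $\mathbf 1_W^\top P\mathbf 1_W\le\eta w$.

We may assume that $w\ge2$ is an integer. Fix $m$. We will take $\eta$ small in terms of $m$ and $\varepsilon$.

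### Construction

Consider the $|V|d^{m-1}$ walks $\xi=(u_1,\dots,u_m)$, counted with edge multiplicities. Choose a prime $p$ of polynomial size that exceeds $m$, $\eta^{-2}$ and the number of walks. Give the walks distinct labels $\ell_\xi\in\mathbb F_p$.

The *points* are the elements of $V\times[m]\times\mathbb F_p^2$. For each walk $\xi$, each $a\in\mathbb F_p^2$ and each $c\in\mathbb F_p$, form the *line*
$$\big\{\big(u_i,\ i,\ a+i(c,c^2+\ell_\xi)\big):i\in[m]\big\}.$$
Each point lies on $D=pd^{m-1}$ lines. Two distinct points lie on at most one common line, because they determine $(c,c^2+\ell_\xi)$, and hence $c$, $\xi$ and $a$.

Let $H$ be the Hartley matrix of order $D$:
$$H_{ab}=D^{-1/2}\big(\cos(2\pi ab/D)+\sin(2\pi ab/D)\big).$$
It is orthogonal, and its entries have absolute value at most $\sqrt{2/D}$.

The matrix $F$ has one column for each line and $D$ rows for each point. The rows of a point contain $H$ in the columns of the lines through that point, and zeros elsewhere. Put
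$$C=FF^\top,\qquad t=wp^2D,\qquad s=mt.$$
This instance has polynomial size, with $n\ge2s$. Since $F^\top F=mI$, its rank is $|V|p^2D\ge t$.

The diagonal blocks of $C$ are identity matrices. An off-diagonal block vanishes unless its two points are collinear, and then its entries have absolute value at most $2/D$.

### Yes case

Let $S$ consist of the $s$ rows belonging to points over $W$. Then $M_S$ is diagonal, and its entry for a line counts the points of that line over $W$.

Exactly $t$ lines have $u_1\in W$, and each of them has entry at least $1$. For each $i$, at most $\eta wd^{m-1}$ walks leave $W$ at step $i$. Hence at least $(1-m\eta)t$ of these lines have entry $m$, and
$$z\ge(1-m\eta)\,t\log m.\tag{10}$$

### No case

We first show that if $y,y'\in[0,1]^V$ both have sum at most $w$, then
$$y^\top P^ry'\le6\eta w\qquad(r\ge1).\tag{11}$$
Since $P$ preserves this class of vectors, it suffices to treat $r=1$. By bilinearity and nonnegativity, we may take $y,y'$ to be indicators of $w$-sets. Both lie in some $2w$-set $Y$. A random $w$-subset of $Y$ contains any specified one or two elements with probability at least $\frac{w-1}{2(2w-1)}\ge\frac16$. Hence $\mathbf 1_Y^\top P\mathbf 1_Y\le6\eta w$, which proves (11).

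Now fix any $s$-set $S$ of rows. Let $y(\omega)$ be the fraction of the rows of point $\omega$ that lie in $S$. Let $y_i(u)$ be the average of $y(u,i,\cdot)$ over $\mathbb F_p^2$. Then $\sum_{i,u}y_i(u)=mw$, and the block structure of $C$ gives
$$\|C[S,S]-I\|_F^2\le4\sum_{\omega\ne\omega'\text{ collinear}}y(\omega)y(\omega'),\tag{12}$$
where the sum is over ordered pairs.

By the quadratic Gauss sum formula, each nontrivial character of $\mathbb F_p^2$ has average of modulus at most $p^{-1/2}\le\eta$ on a parabola $\{(c,c^2+\ell):c\in\mathbb F_p\}$. Let $\alpha,\beta:\mathbb F_p^2\to[0,1]$ have means $\bar\alpha,\bar\beta$, and let $r\in\mathbb F_p$ be nonzero. Fourier expansion, Cauchy–Schwarz and Parseval give
$$\mathbb E_{a,c}\,\alpha(a)\beta\big(a+r(c,c^2+\ell)\big)\le\bar\alpha\bar\beta+\eta\sqrt{\bar\alpha\bar\beta}\le\bar\alpha\bar\beta+\frac\eta2(\bar\alpha+\bar\beta).$$

Apply this for each walk and sum over walks. The contribution of layers $i\ne j$ to the sum in (12) is at most
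$$p^3d^{m-1}\big(y_i^\top P^{|i-j|}y_j+\eta mw\big)\le7m^2\eta t.$$
Here we applied (11) to $y_i/m$ and $y_j/m$. Thus $\|C[S,S]-I\|_F^2\le28m^4\eta t$, and
$$L(S)\le\sum_{\ell\le t}\big(\lambda_\ell(C[S,S])-1\big)\le\sqrt t\,\|C[S,S]-I\|_F\le6m^2\sqrt\eta\;t.\tag{13}$$

### Rational input

Round $F$ to polynomially many bits so that $C$ changes by at most $\eta\le\frac12$ in operator norm. The rank remains at least $t$. The eigenvalues used in (10) are at least $1$, so that bound changes by at most $2\eta t$. The bound (13) changes by at most $\eta t$. Taking $\eta$ sufficiently small proves Theorem 2. ∎

## 7. Limitations

* The constant $40$ is not optimized. The proof of Theorem 1(a) is existential, and the algorithm has the additional error $te^{-(m-1)/2}$.
* Theorem 2 is conditional on SSEH. Theorems 1 and 3 are unconditional.
* The gap guarantees assume that there are no side constraints.
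* For $t=1$, the $n^{1/3}$ approximation ratio was already known. The new part is its extension to every $t$, certified by a convex bound.
* The improvement over glinx is in the worst-case gap. I do not claim dominance on every instance.
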